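\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}'}
\newcommand{\Qh}{\widehat{\mathbb{Q}}'}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\sm}{\smallsetminus}

\title[Prime-to-$p$ fundamental groups with arbitrary punctures]{Prime-to-$p$ fundamental groups of curves with arbitrary punctures over strictly Henselian fields}
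\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a strictly Henselian discretely valued field with residue characteristic $p\geq 0$. Hasson and Yelton described the Galois action on the prime-to-$p$ fundamental group of a projective line punctured at $K$-rational points. We remove the rationality hypothesis, allowing wild ramification and any characteristic. Given the Galois permutation of the punctures, we show that the valuations of their differences form a complete invariant of the action. The action need not preserve any discrete model of the group. Nevertheless, the prime-to-$p$ fundamental group over $K$ always has an explicit presentation by a braid, obtained by averaging these valuations over the orbits of wild inertia. For a smooth curve of any genus, we show that this group is the completion of the group of a surface bundle over the circle.
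\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Throughout, $K$ is a field of arbitrary characteristic with a discrete valuation $v$ whose valuation ring $R$ is strictly Henselian. Let $p\geq 0$ be the residue characteristic, choose $\pi$ with $v(\pi)=1$, and put $G_K=\operatorname{Aut}(\bar K/K)$. A superscript $(p')$ denotes the prime-to-$p$ profinite completion of a discrete or profinite group, and $\Zh=\zz^{(p')}$.

We use compatible primitive roots of unity $\zeta_n$, for $n$ prime to $p$. In $\cc$ we take $\zeta_n=e^{2\pi i/n}$. For $p>0$ we fix such a system in $\bar\ff_p$ once and for all, and use its lifts in fields of residue characteristic $p$. The tame character $t:G_K\to\Zh$ is defined by $\sigma(\pi^{1/n})=\zeta_n^{t(\sigma)}\pi^{1/n}$. Its kernel is the wild inertia group $P$.

Let $A\subset\bar K$ be finite, nonempty and $G_K$-stable, and let
\[\Pi_A=\pi_1^{\et}(\aff^1_{\bar K}\sm A,\vec\infty)^{(p')},\]
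where $\vec\infty$ is the standard tangential base point \cite[\S15]{Del}. This is a free prime-to-$p$ group on loops $x_a$ around the points $a\in A$. It contains a distinguished loop $c$ encircling all of $A$. The base point gives an action of $G_K$ on $\Pi_A$, and $\pi_1^{\et}(\aff^1_K\sm A)^{(p')}=(\Pi_A\rtimes G_K)^{(p')}$. Killing $c$ gives the corresponding groups for $\proj^1\sm A$, based at $\infty$. This covers every punctured projective line, because $\mathrm{PGL}_2(R)$ moves any finite subset of $\proj^1(\bar K)$ into the integers of $\bar K$.

Hasson and Yelton \cite[Theorem 1.2]{HY} treated the case where $K$ has characteristic $0$ and $A\subset K$. They identified the Galois action with the monodromy of a family of complex punctured spheres having the same intersection multiplicities, which is a product of Dehn twists. We treat every $A$.

\subsection{Comparison of monodromy actions}\label{sec1.1}

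Let $K'$ be a second field of the same kind, with residue characteristic $p$ or $0$, and let $A'\subset\bar K'$ be finite and $G_{K'}$-stable. Form $\Pi_{A'}$, $c'$ and $t':G_{K'}\to\Zh$ using the same $p$. Given a bijection $a\mapsto a'$ from $A$ to $A'$, we say that $\sigma\in G_K$ and $\sigma'\in G_{K'}$ are \emph{matched} if $t(\sigma)=t'(\sigma')$ and $(\sigma a)'=\sigma'a'$ for all $a\in A$.

\begin{thm}\label{thm comparison}
The following are equivalent.

a) We have $v(a-b)=v'(a'-b')$ for all distinct $a,b\in A$.

b) There is an isomorphism $\Phi:\Pi_A\to\Pi_{A'}$ which takes $c$ to $c'$, takes each $x_a$ to a conjugate of $x_{a'}$, and satisfies $\Phi\circ\sigma=\sigma'\circ\Phi$ for all matched pairs $(\sigma,\sigma')$.
\end{thm}

For instance, if $K=K'$, then an equivariant isometry $A\to A'$ gives an isomorphism of the full $G_K$-actions, however wildly ramified the points are.

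One would like this action always to be topological, as it is in \cite{HY}. This is false. For the roots of $z^p-p$ over $\qq_p^{\mathrm{un}}$, with $p$ odd, it preserves no discrete model of $\Pi_A$ (Proposition \ref{prop no model}). However, the topological description of the prime-to-$p$ fundamental group \emph{over $K$} holds in complete generality, once the intersection multiplicities are averaged.

For distinct orbits $O,O'\in A/P$, put
\[E_{O,O'}=\frac{1}{|O|\,|O'|}\sum_{a\in O,\ b\in O'}v(a-b).\]
Let $N$ be a power of $p$ such that every $NE_{O,O'}$ has denominator prime to $p$, with $N=1$ if $p=0$. Choose $\tau\in G_K$ with $t(\tau)=N$; it generates $G_K/P$ topologically. Let $\delta$ be the automorphism $x^{1/n}\mapsto e^{2\pi i/n}x^{1/n}$ of the complex Puiseux series. We write $(\Pi_A)_P$ for the largest quotient of $\Pi_A$ on which $P$ acts trivially.

\begin{thm}\label{thm braid}
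a) For some $n$ prime to $p$ there are elements $a_O\in\cc[x^{\pm1/n}]$, indexed by $A/P$, with $v_x(a_O-a_{O'})=NE_{O,O'}$ and $\delta(a_O)=a_{\tau O}$.

b) For any such elements, let $\beta$ be the braid traced by the points $a_O(x)$ as $x$ runs counterclockwise around a small circle. It acts on the fundamental group $F=\langle x_O\rangle$ of their complement in $\cc$. There is an isomorphism $(\Pi_A)_P\cong F^{(p')}$ under which $\tau$ acts as $\beta$, the loop $c$ becomes the boundary loop, and $x_a^{|O|}$ becomes a conjugate of $x_O$ for $a\in O$. Consequently
\[\pi_1^{\et}(\aff^1_K\sm A)^{(p')}\cong\big\langle\, x_O\ (O\in A/P),\ \delta\ \big|\ \delta x_O\delta^{-1}=\beta(x_O)\,\big\rangle^{(p')},\]
and killing the boundary loop gives $\pi_1^{\et}(\proj^1_K\sm A)^{(p')}$.
\end{thm}

For $A\subset K$ we may take $N=1$, and we recover the theorem of Hasson and Yelton. The existence of a topological model extends to all curves, with no assumption on their reduction.

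\begin{thm}\label{thm curves}
Let $U$ be a smooth geometrically connected curve over $K$. There are a compact connected oriented surface $\Sigma$, possibly with boundary, and an orientation-preserving homeomorphism $\beta$ of $\Sigma$, with mapping torus $M$, such that the following hold.

a) A prime-to-$p$ power of $\beta$ is a product of powers of Dehn twists along disjoint curves.

b) The sequence $1\to\pi_1(\Sigma)^{(p')}\to\pi_1(M)^{(p')}\to\Zh\to1$ is exact, and its surjection is isomorphic to $\pi_1^{\et}(U)^{(p')}\to G_K/P$.
\end{thm}

\begin{rmk}
The Dehn twist description for stable degenerations goes back to Asada, Matsumoto and Oda \cite{AMO}. Kisin \cite{Kis} proved that wild inertia has finite image in the outer action and that, under suitable hypotheses, this action depends only on the reduction modulo a high power of $\pi$. Theorem \ref{thm comparison} says exactly what the pointed action depends on for a punctured line. It is a non-abelian counterpart of the description of the cohomology of hyperelliptic and superelliptic curves by cluster pictures \cite{DDMM,Bis,PV}.

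Presentations of prime-to-$p$ groups by resolution graphs, in the style of Mumford, are classical; see \cite{CS}. The point of Theorems \ref{thm braid} and \ref{thm curves} is that even in the wild case the kernel of the map to $G_K/P$ is a surface group, whose monodromy is explicit in genus $0$.
\end{rmk}

\begin{rmk}
Our main tool is the gluing of tame covers from their reductions, due to Sa\"idi \cite{Sai} and developed in \cite{ABBR,Hel}. We organize it by the composition law of the framed little discs operad; compare \cite{DPP}. We also use the familiar degeneration of a rotation of order $p$ to a translation \cite{OSS}.
\end{rmk}

\subsection{Outline of the paper}

In \S\ref{sec2} we express the Galois action recursively in terms of affine maps of the residue field, and prove a rigidity lemma for such maps. In \S\ref{sec3} we put the recursion in a normal form, show that $P$ permutes a basis of $\Pi_A$, and give examples, an application to fields of moduli, and the counterexample mentioned above. The three theorems are proved in \S\ref{sec4}, which does not depend on \S\ref{sec3}.

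\section{The monodromy action on fundamental groupoids}\label{sec2}

From now on $n$ is a positive integer prime to $p$, and $G$ is a finite group of order prime to $p$. A \emph{cover} is a finite \'etale cover whose monodromy group has order prime to $p$. All fields, including residue fields, have characteristic $0$ or $p$. Each algebraically closed field $C$ comes with a system $(\zeta_n)$. In characteristic $p$ it comes from the fixed one in $\bar\ff_p$, and for a valued field it is compatible with reduction. Put $\Qh=\qq\otimes\Zh$ and define $\ee:\Qh\to C^\times$ by $\ee(j/n)=\zeta_n^j$ for $j\in\Zh$. Its kernel is $\Zh$.

\subsection{Groupoids, similarities and composition}\label{sec2.1}

Let $A\subset C$ be finite and nonempty, and let $Y$ be a cover of $\aff^1_C\sm A$. For $a\in A$, let $\omega_a(Y)$ be the set of sections of $Y$ over $\bigcup_nC(((z-a)^{1/n}))$. Define $\omega_\infty(Y)$ using $\bigcup_nC((z^{-1/n}))$. Let $\cP(A)$ be the profinite groupoid with objects $A\cup\{\infty\}$ whose morphisms, called paths, are the isomorphisms between these fiber functors. Paths are composed from right to left.

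The substitutions $(z-a)^{1/n}\mapsto\zeta_n(z-a)^{1/n}$ and $z^{1/n}\mapsto\zeta_nz^{1/n}$ define loops $\ell_a$ and $\ell_\infty=c$. \emph{Isomorphisms} of such groupoids are required to preserve $\infty$ and these loops. The group at $\infty$ is $\Pi_A$. By \cite[XIII]{SGA1}, the groupoid is unchanged by extension of algebraically closed fields, and there are paths $\gamma_a:a\to\infty$ such that the elements $x_a=\gamma_a\ell_a\gamma_a^{-1}$ freely generate $\Pi_A$. We call such a family of paths a \emph{basis}.

A \emph{similarity} is a map $g(z)=\lambda\sigma(z)+b$, where $\sigma$ is a field automorphism of $C$, together with compatible roots $\lambda^{1/n}$ of $\lambda\in C^\times$. It transports covers, and it transports their sections by the rule
\begin{equation}\label{eq transport}
y\,(z-a)^{r}\longmapsto\sigma(y)\,\lambda^{-r}(z-g(a))^{r}\qquad(y\in C).
\end{equation}
At infinity we use this rule with $a=0$ and expand $(z-b)^r=z^r(1-b/z)^r$. We obtain functors $g_*:\cP(A)\to\cP(gA)$, $\gamma\mapsto g\gamma g^{-1}$, compatible with composition of similarities. If $\sigma(\zeta_n)=\zeta_n^u$ for all $n$, then $g_*$ takes each distinguished loop to the $u$th power of the corresponding one.

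For $r\in\Qh$, let $\theta^r$ be the similarity $z\mapsto\ee(r)z$ with roots $\ee(r/n)$. By \eqref{eq transport},
\begin{equation}\label{eq twist}
\theta^j_*(\gamma)=\ell_b^{-j}\,\gamma\,\ell_a^{j}\qquad\text{for }j\in\Zh\text{ and }\gamma:a\to b.
\end{equation}
A \emph{motion} is a similarity for which $\sigma=\mathrm{id}$ and $\lambda$ is a root of unity. For a motion there is a unique $r\in\Qh$ such that $\lambda^{1/n}$ has prime-to-$p$ part $\ee(r/n)$ for all $n$. We call $r$ its \emph{angle}. A motion is determined by its angle and its underlying affine map.

Given $\cP(S)$ and groupoids $\cP(A_s)$ for $s\in S$, possibly over different fields, we define their \emph{composite} $\cP(S)\circ(\cP(A_s))_s$ as follows. Identify the object $s$ and the loop $\ell_s$ with the object $\infty$ and the loop $\ell_\infty$ of $\cP(A_s)$, take the prime-to-$p$ completion of the resulting groupoid, and discard the objects $s$. The group at $\infty$ depends on $\cP(A_s)$ only through the pair $(\Pi_{A_s},c)$, and we denote it by $\cP(S)\circ(\Pi_{A_s})_s$. A basis $(\gamma_s)$ of $\cP(S)$ exhibits it as the free prime-to-$p$ product of the groups $\gamma_s\Pi_{A_s}\gamma_s^{-1}$.

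If $A=\{a\}$, all sections are polynomials in $(z-a)^{\pm1/n}$. This gives a canonical path $a\to\infty$, preserved by all similarities. Composing with such groupoids therefore changes nothing.

\subsection{Gluing covers from their reductions}\label{sec2.2}

Suppose that $C$ is complete for a nontrivial non-archimedean absolute value, with residue field $k$. We work with Berkovich spaces. Covers of an open disc are trivial. The connected covers of an open annulus $\cN$ with coordinate $u$ are the annuli $\cN[u^{1/n}]$ \cite[\S6.3]{Ber}; we count punctured discs as annuli.

For a cover $Y$ of $\cN$, let $\omega_u(Y)$ be its set of sections over $\cN[u^{1/n}]$ for sufficiently divisible $n$, with the loop $\ell:u^{1/n}\mapsto\zeta_nu^{1/n}$. This set is unchanged if $\cN$ is shrunk. It is also unchanged if $u$ is multiplied by a \emph{$1$-unit}, that is, a function $1+\epsilon$ with $|\epsilon|<1$, because $1$-units have canonical $n$th roots. On small punctured discs we recover $\omega_a$ and $\omega_\infty$.

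Let $U$ be a smooth connected curve over $C$. A \emph{vertex set} is a nonempty finite set of type $2$ points whose complement in $U^{\mathrm{an}}$ is a disjoint union of open discs and finitely many annuli, none having both ends at the same vertex. The points of the residue curve at a vertex $\nu$ correspond to the adjacent discs and annuli. Let $U_\nu$ be the curve over $k$ obtained by deleting the points that correspond to annuli.

Let $\mathcal O_\nu$ be the valuation ring of germs at $\nu$ of absolute value at most $1$. Its value group is divisible, so every cover $Y$ of $U$ is unramified over it. Thus $Y$ is given near $\nu$ by a monic polynomial $\varphi\in\mathcal O_\nu[y]$ with separable reduction $\bar\varphi$. The latter defines a cover $Y_\nu$ of $U_\nu$, independent of $\varphi$.

Let $\cN$ be an adjacent annulus, and let $u\in\mathcal O_\nu$ lift a local parameter $\bar u$ at the corresponding point. Consider the germs of functions on $\cN[u^{1/n}]$ whose absolute value has upper limit at most $1$ toward $\nu$. These are the Laurent series with integral coefficients, and they form a local ring with residue field $k((\bar u^{1/n}))$. For suitable $n$, the polynomial $\varphi$ splits over this ring. As $\bar\varphi$ is separable, reducing its roots gives a canonical bijection
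\begin{equation}\label{eq fibers}
\omega_u(Y)\xrightarrow{\ \sim\ }\omega_{\bar u}(Y_\nu)
\end{equation}
onto the set of sections of $Y_\nu$ over $\bigcup_nk((\bar u^{1/n}))$. It commutes with the loops.

The following is the prime-to-$p$ case of \cite[Theorem 1.2]{Hel}, in the form that we need.

\begin{prop}\label{prop gluing}
The category of $G$-torsors on $U$ is equivalent, by restriction and reduction, to the category of systems of $G$-torsors on the annuli and on the curves $U_\nu$, equipped with bijections \eqref{eq fibers} commuting with $G$ and the loops. The equivalence is compatible with isomorphisms of curves with vertex sets that are semilinear over an isometric automorphism of $C$.
\end{prop}

\begin{proof}
Let $W_\nu$ be the union of $\nu$ and the adjacent discs and annuli. A $G$-torsor on $W_\nu$ is trivial on the discs and Kummer on the annuli. By \cite[Theorem 6.18]{ABBR}, a tame cover of $U_\nu$ lifts to such a cover of $W_\nu$, uniquely up to unique isomorphism. So reduction is an equivalence between $G$-torsors on $W_\nu$ and on $U_\nu$. The open sets $W_\nu$ cover $U^{\mathrm{an}}$ and meet in annuli, where a torsor is determined by its fiber and loop. A glued torsor is Kummer at the punctures, so it extends to a finite cover of the compactification and is algebraic by GAGA. The last assertion holds because restriction, reduction and \eqref{eq fibers} involve no choices.
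\end{proof}

\begin{cor}\label{cor composite}
Let $A$ consist of integral elements of $C$, let $S\subset k$ be its reduction, and let $A_s\subset A$ be the fiber over $s$. Then
\[\cP(A)\cong\cP(S)\circ(\cP(A_s))_{s\in S}.\]
If $g$ is a similarity with $\sigma$ isometric, $|\lambda|=1$ and $|b|\leq1$, then under these isomorphisms $g_*$ is given by $g_*$ on each $\cP(A_s)$ and by its reduction on $\cP(S)$. In particular, if $A\to S$ is bijective, then $\cP(A)\cong\cP(S)$ compatibly with all such $g$.
\end{cor}

\begin{proof}
Choose a vertex set for $\aff^1\sm A$ consisting of the Gauss point and a nonempty set of points in the residue disc of each $s\in S$. The curve at the Gauss point is $\aff^1_k\sm S$. The vertices in the residue disc of $s$ form a vertex set for $\aff^1\sm A_s$ with the same curves and annuli, except that the annulus ending at the Gauss point is prolonged to infinity.

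Apply Proposition \ref{prop gluing} to $A$ and to each $A_s$. A $G$-torsor on $\aff^1\sm A$ then amounts to torsors on $\aff^1_k\sm S$ and on each $\aff^1\sm A_s$, with loop-preserving identifications of $\omega_s$ of the former with $\omega_\infty$ of the latter. This is the universal property of the composite. The identification uses the coordinate $z-a$ on the connecting annulus, for some $a\in A_s$. A different $a\in A_s$ changes this coordinate by a $1$-unit, so it gives the same identification. Compatibility with $g$ follows, since $g$ acts on all these fibers by \eqref{eq transport}.
\end{proof}

\subsection{Description of the Galois action}\label{sec2.3}

This discussion applies to $K'$ as well as to $K$. Let $C$ be the completion of $\bar K$. The group $G_K$ acts isometrically on $C$, trivially on $k$, and fixes the $\zeta_n$. Choose compatible powers $\pi^r$ for $r\in\qq$.

Let $A\subset\bar K$ be any finite set with $|A|\geq2$. Its \emph{depth} is $d=\min_{a\neq b}v(a-b)$. Choose $a_0\in A$ and put $h(z)=\pi^{-d}(z-a_0)$. Let $S\subset k$ be the reduction of $hA$, and let $A_s\subset A$ be the fiber over $s$. Then $|S|\geq2$. If $\sigma\in G_K$ preserves $A$, then $h\sigma h^{-1}$ has $\lambda^{1/n}=\sigma(\pi^{d/n})/\pi^{d/n}$, so its reduction $g_\sigma$ is a motion of angle $d\,t(\sigma)$. Corollary \ref{cor composite} gives the following.

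\begin{prop}\label{prop recursion}
We have $\cP(A)\cong\cP(S)\circ(\cP(A_s))_s$. An element $\sigma\in G_K$ preserving $A$ acts through the maps $\sigma_*:\cP(A_s)\to\cP(A_{g_\sigma s})$ and the motion $g_\sigma$ of angle $d\,t(\sigma)$. In particular, for $\xi\in\Pi_{A_s}$ and $\gamma:s\to\infty$,
\[\sigma_*(\gamma\,\xi\,\gamma^{-1})=g_{\sigma*}(\gamma)\,\sigma_*(\xi)\,g_{\sigma*}(\gamma)^{-1}.\]
\end{prop}

If $A\subset K$, then $g_\sigma=\theta^{d\,t(\sigma)}$, and \eqref{eq twist} turns this recursion into the Dehn twists of \cite{HY}. In general we need to know that the action of motions does not depend on the position of $S$.

\begin{lemma}\label{lemma rigidity}
Let $k,k'$ be algebraically closed fields, and let $s\mapsto s'$ be a bijection between finite nonempty sets $S\subset k$ and $S'\subset k'$. Let $\Delta$ be the group of pairs $(g,g')$ of motions which have the same angle, preserve $S$ and $S'$, and induce the same permutation. There is an isomorphism $\cP(S)\to\cP(S')$ which induces the bijection and commutes with $\Delta$.
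\end{lemma}

\begin{proof}
For $|S|=1$ use the canonical path. Otherwise the image $\bar\Delta$ of $\Delta$ in the symmetric group embeds in the affine groups of both fields.

Suppose first that the characteristics agree. Embed $k$ and $k'$ in one algebraically closed field $k''$, respecting the $\zeta_n$. We may arrange that $g$ and $g'$ always have the same multiplier $\lambda$. The prime-to-$p$ parts agree because the angles do, which settles the matter in characteristic $p$. In characteristic $0$, both multipliers are faithful characters of the cyclic group $\bar\Delta$, so their $p$-parts agree after one embedding is changed by a cyclotomic automorphism fixing the $\zeta_n$.

Write $g(z)=\lambda z+b$ and $g'(z)=\lambda z+b'$. Over the algebraic closure of $k''(u)$, the set
\[S_u=\{(1-u)s+us'\ :\ s\in S\}\]
is preserved by the motions $z\mapsto\lambda z+(1-u)b+ub'$ with the same angles. It reduces bijectively to $S$ at a place over $u=0$, and to $S'$ at a place over $u=1$. Corollary \ref{cor composite} gives $\Delta$-equivariant isomorphisms $\cP(S)\cong\cP(S_u)\cong\cP(S')$.

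Now let $k$ have characteristic $0$ and $k'$ characteristic $p>0$. Then $\bar\Delta$ is cyclic, say of order $m$. Let $z\mapsto\lambda'z+b'$ be a generator acting on $k'$. Either $\lambda'$ has order $m$, or $\lambda'=1$ and $m=p$. Choose a complete algebraically closed field $C$ of characteristic $0$ with residue field $k'$. In both cases $\lambda'$ lifts to a root of unity of order $m$ in $C$, so the generator lifts to an affine map of order $m$.

Lift each free orbit in $S'$ to an orbit of this map. The only possible non-free orbit is the fixed point $b'/(1-\lambda')$, when $\lambda'\neq1$; lift it to the fixed point. We obtain a set $S''\subset C$ reducing bijectively to $S'$. The group $\Delta$ acts on $S''$ by motions with the given angles, and these reduce to the motions $g'$. Corollary \ref{cor composite} compares $S'$ with $S''$, and the first case compares $S''$ with $S$.
\end{proof}

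\section{Applications and examples}\label{sec3}

\subsection{A normal form for the wild action}\label{sec3.1}

Let $k$ have characteristic $p>0$, and let a group of motions preserve $S\subset k$, with $|S|\geq2$. After a translation, the underlying affine maps form a group $V\rtimes\mu_m$, where $V\subset k$ is a finite $\ff_p(\mu_m)$-vector space. Put $q=|V|$ and choose a $\mu_m$-linear isomorphism $\iota:V\to\ff_q$, where $\ff_1=\{0\}$. Points outside $V$ have trivial stabilizer, so $S/V$ has a $\mu_m$-stable set of representatives $S_0\subset S$.

\begin{prop}\label{prop normal form}
a) We have $\cP(S)\cong\cP(\ff_q)\circ(\cP(S_0))_{\ff_q}$. A motion $z\mapsto\ee(r)z+b$ of angle $r$ acts on $\cP(\ff_q)$ as the motion $z\mapsto\ee(r)z+\iota(b)$ of angle $r$, and maps the copies of $\cP(S_0)$ to one another by $\theta^r$.

b) The groupoid $\cP(S_0)$, with the maps $\theta^r$, is isomorphic to that of any $\mu_m$-stable subset of $\cc$ isomorphic to $S_0$ as a $\mu_m$-set.

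c) With its translations and the twists \eqref{eq twist}, $\cP(\ff_q)$ is an iterated composite of copies of $\cP(\ff_p)$. The latter is isomorphic to the groupoid of $\mu_p\subset\cc$, with the translations acting as the rotations by $\mu_p$, viewed as motions of angle $0$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lemma rigidity} to the bijection $b+s\mapsto\iota(b)+xs$ from $S=V+S_0$ onto the subset $\ff_q+xS_0$ of the Hahn series field $k((x^{\qq}))$. Then apply Corollary \ref{cor composite}, and identify $\cP(S_0)$ with $\cP(b+xS_0)$ by $z\mapsto b+xz$. This proves (a). Writing $\ff_q=\ff_p\oplus V_1$ and using $\ff_p+xV_1$ in the same way proves the first claim of (c) by induction. The other claims are cases of Lemma \ref{lemma rigidity}.
\end{proof}

\begin{cor}\label{cor basis}
For every finite $G_K$-stable $A$, the free generators of $\Pi_A$ can be chosen so that $\sigma(x_a)=x_{\sigma a}$ for all $\sigma\in P$. In particular, the action of $G_K$ factors through $G_K^{(p')}$ if and only if $P$ fixes $A$ pointwise.
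\end{cor}

\begin{proof}
We may assume $p>0$. We show by induction on $|A|$ that $\cP(A)$ has a $Q$-stable basis whenever a closed subgroup $Q\subset P$ preserves a finite set $A$. For $|A|=1$ take the canonical path. In Proposition \ref{prop recursion}, induction and transport along the $Q$-orbits in $S$ give a $Q$-stable family of bases of the $\cP(A_s)$. Bases compose to bases, and $Q$ acts on $\cP(S)$ by translations. By Proposition \ref{prop normal form}, it remains to treat $\mu_p\subset\cc$.

Add the ordinary point $0$ as a base point. The radial path from $1$ to $0$ and its images under $\mu_p$ give free generators of the group at $0$. The paths from $0$ to $\infty$ form an inverse limit of finite $\mu_p$-sets of cardinality prime to $p$, so one of them is fixed. Composing with it gives a stable basis.
\end{proof}

\begin{rmk}
Propositions \ref{prop recursion} and \ref{prop normal form} describe the full $G_K$-action in terms of complex rotations whenever $V=0$ or $m=1$ at each step. Otherwise one more ingredient occurs: the automorphism $\theta^{1/m}$ of $\cP(\ff_q)$, in its position relative to the translations. It depends only on $q$ and $m$, and not on $K$ or $A$. We do not have a closed formula for it. Proposition \ref{prop no model} shows that in general the resulting action cannot be written with finite words in any basis.
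\end{rmk}

\subsection{Explicit presentations}

In both examples $p$ is odd and $K=\qq_p^{\mathrm{un}}$.

\begin{ex}
Let $A$ be the zero set of $z(z-1)(z^p-p^m)$, with $m>0$ prime to $p$. There are three $P$-orbits, and the only nonzero $E_{O,O'}$ is $m/p$. Take $N=p$ and the polynomials $0,x^m,1$. Then $\pi_1^{\et}(\aff^1_K\sm A)^{(p')}$ is
\[\big\langle x_1,x_2,x_3,\delta\ \big|\ \delta x_i\delta^{-1}=(x_1x_2)^{-m}x_i(x_1x_2)^{m}\ (i=1,2),\ [\delta,x_3]=1\big\rangle^{(p')}.\]
\end{ex}

\begin{ex}
Let $A$ be the zero set of $(z^p-p)^2-p^3$. There are two $P$-orbits, given by $z^p=p\pm p^{3/2}$, and $E_{O,O'}=3/(2p)$. Take $N=p$ and the elements $\pm x^{3/2}$. We get the completed group of the trefoil together with its braid axis:
\[\big\langle x_1,x_2,\delta\ \big|\ \delta x_1\delta^{-1}=(x_1x_2)^{-1}x_2(x_1x_2),\ [\delta,x_1x_2]=1\big\rangle^{(p')}.\]
\end{ex}

\subsection{Fields of moduli}

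\begin{cor}
In the notation of Theorem \ref{thm braid}, the $G_K$-fixed isomorphism classes of connected $G$-Galois covers of $\aff^1_{\bar K}\sm A$ correspond bijectively to the $\beta$-fixed conjugacy classes of generating tuples $(g_O)_{O\in A/P}$ of $G$. The local monodromy at $a\in O$ is conjugate to $g_O^{1/|O|}$.
\end{cor}

\begin{proof}
Such covers are conjugacy classes of surjections $\phi:\Pi_A\to G$. If $P$ fixes the class of $\phi$, it acts on $G$ through a continuous homomorphism $P\to G/Z(G)$, which must be trivial. Hence $\phi$ factors through $(\Pi_A)_P$, and Theorem \ref{thm braid} applies.
\end{proof}

Applied over each finite extension of $K$, this counts the fixed points of every open subgroup of $G_K$. These counts determine the finite $G_K$-set of covers up to isomorphism, and hence the list of their fields of moduli.

\subsection{An action with no discrete model}

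The obstruction below is the one that Serre used to show that Artin representations need not be rational \cite{Ser}. The Galois representation involved is studied in \cite{Cop}.

\begin{prop}\label{prop no model}
Let $p$ be odd, let $K=\qq_p^{\mathrm{un}}$, and let $A$ be the set of roots of $z^p-p$. There is no finitely generated subgroup $\Lambda\subset\Pi_A$ with $\Lambda^{(p')}=\Pi_A$ such that every element of some dense subgroup of $G_K$ maps $\Lambda$ onto a conjugate of $\Lambda$.
\end{prop}

\begin{proof}
Let $\Pi'\subset\Pi_A$ be the subgroup of index $2$ defined by the curve $X:y^2=z^p-p$, and fix a prime $l\neq p$. Let $H$ be the $(-1)$-eigenspace of $\Pi_A/\Pi'$ on $H_1(\Pi',\qq_l)$. This is the rational Tate module of the Jacobian of $X$, of dimension $p-1$. Since $K$ contains the $l$-power roots of unity, $G_K$ preserves a nondegenerate alternating form on $H$.

The points of $A$ are equidistant and $P$ permutes them cyclically, so $S$ is an orbit of a translation of order $p$. Hence $X$ has potentially good reduction $y^2=z^p-z$. Thus $G_K$ has finite image on $H$, and $P$ acts through the translations by $\ff_p$. The quotient of the reduction by these has genus $0$, so $H^P=0$. As $\operatorname{Gal}(K(A)/K)=\ff_p\rtimes\ff_p^\times$, the nontrivial characters of $\ff_p$ are permuted transitively. Each therefore occurs once, and $H$ is absolutely irreducible.

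If $\Lambda$ existed, the $(-1)$-eigenspace of $H_1(\Lambda\cap\Pi',\qq)$ would be a $\qq$-structure on $H$. Inner automorphisms act on $H$ by $\pm1$, and a dense subgroup of $G_K$ has the same finite image as $G_K$, so this structure would be $G_K$-stable. Averaging a positive definite form would give a nonzero invariant symmetric form on $H$. By Schur's lemma it would be proportional to the alternating one, which is impossible.
\end{proof}

\section{Proofs of the comparison theorems}\label{sec4}

\subsection{Proof of Theorem \ref{thm comparison}}

Assume (a). We prove a stronger statement, for finite sets that need not be Galois-stable. Let $\Gamma$ be the group of matched pairs that preserve $A$ and $A'$. We claim that there is a $\Gamma$-equivariant isomorphism $\cP(A)\to\cP(A')$ inducing the given bijection.

For $|A|=1$ use the canonical paths. Otherwise $A$ and $A'$ have the same depth $d$. The sets $A_s$ are the classes of the relation $v(a-b)>d$, so they correspond to the sets $A'_{s'}$ under a bijection $S\to S'$. For $(\sigma,\sigma')\in\Gamma$, the motions $g_\sigma$ and $g_{\sigma'}$ induce the same permutation and have the same angle $d\,t(\sigma)$. Lemma \ref{lemma rigidity} gives a $\Gamma$-equivariant isomorphism $\cP(S)\to\cP(S')$.

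For one $s$ in each $\Gamma$-orbit, induction gives an isomorphism $\Phi_s:\cP(A_s)\to\cP(A'_{s'})$ which is equivariant for the stabilizer of $s$. We may therefore define $\Phi_{g_\sigma s}=\sigma'_*\Phi_s\sigma_*^{-1}$ without ambiguity. By Proposition \ref{prop recursion}, the composite of all these isomorphisms proves the claim. Its restriction to the group at $\infty$ gives (b).

Conversely, assume (b) and fix $a\neq b$ in $A$. Choose a matched pair fixing $A$ and $A'$ pointwise for which $t(\sigma)$ is a nonzero integer. This is possible because open subgroups have open image under $t$ and $t'$. Killing the other generators, $\Phi$ induces an isomorphism $\Pi_{\{a,b\}}\to\Pi_{\{a',b'\}}$. By Proposition \ref{prop recursion} and \eqref{eq twist}, $\sigma$ acts on the first group as conjugation by $c^{-v(a-b)t(\sigma)}$, and similarly for $\sigma'$. A free prime-to-$p$ group of rank $2$ has trivial center, so the two exponents agree. This gives (a). \qed

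\subsection{Reduction to the tame case}

Let $k$ be the residue field of $\bar K$. We first divide a residual configuration by its translations. Let $V\subset k$ be an additive subgroup of finite order $q$, let $S\subset k$ be finite and $V$-stable, and put
\[f(z)=f_0+\prod_{b\in V}(z-b),\qquad T=f(S),\]
where $f_0\in k$. We regard a group $G$ as a groupoid with one object, and translations as motions of angle $0$.

\begin{lemma}\label{lemma quotient}
There is a continuous functor $f_*:\cP(S)\to\cP(T)$ with the following properties.

a) We have $f_*\ell_s=\ell_{f(s)}$ for $s\in S$, and $f_*\ell_\infty=\ell_\infty^q$.

b) Let $g$ be a motion of angle $r$ preserving $S$, with $f(g(z))=\ee(qr)f(z)$. Then $j=(q-1)r$ lies in $\Zh$, and every path $\gamma:s\to\infty$ satisfies
\[f_*g_*\gamma=\theta^{qr}_*(f_*\gamma)\,\ell_{f(gs)}^{-j}.\]

c) The functor $f_*$ is $V$-invariant, and every $V$-invariant continuous functor $\cP(S)\to G$ factors uniquely through it.
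\end{lemma}

\begin{proof}
The derivative of $f$ is a nonzero constant $\kappa$; choose compatible roots of it. Write $w=f(z)$. The substitutions
\[(w-f(s))^{1/n}=\kappa^{1/n}(z-s)^{1/n}(1+\cdots),\qquad w^{1/n}=z^{q/n}(1+\cdots)\]
identify the fibers of a cover of $\aff^1\sm T$ with those of its pullback. This defines $f_*$ and proves (a).

Differentiating $f(g(z))=\ee(qr)f(z)$ gives $\ee(r)=\ee(qr)$, so $j\in\Zh$. By \eqref{eq transport}, $g$ multiplies $w^{1/n}$ by $\ee(-qr/n)$, and sends $(w-f(s))^{1/n}$ to $\ee(-r/n)(w-f(gs))^{1/n}$. So it acts as $\theta^{qr}$ on the fiber at infinity and as $\ell^j\theta^{qr}$ on the other fibers. This proves (b), and the case $r=0$ gives $V$-invariance.

A functor $\cP(S)\to G$ is an isomorphism class of $G$-torsors $Y$ with a marked point in the fiber at each object. If it is $V$-invariant, each translation in $V$ has a unique lift to $Y$ that commutes with $G$ and preserves the marked points. By uniqueness these lifts form a descent datum for the \'etale $V$-cover $f:\aff^1\sm S\to\aff^1\sm T$. So the marked torsor descends, and does so uniquely.
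\end{proof}

Let $\Omega=k((x^{\qq}))$ be the field of Hahn series, which is complete and algebraically closed. Let $G_K$ act on it $k$-linearly by $\sigma(x^r)=\ee(r\,t(\sigma))x^r$, so that $P$ acts trivially. In the next proof, the inverse of Frobenius on $\Omega$ removes the exponent $q$ in Lemma \ref{lemma quotient}(a). It also divides valuations by $q$, which produces the averages $E_{O,O'}$.

\begin{prop}\label{prop tame model}
Let $\Gamma\subset G_K$ be an open subgroup preserving a finite nonempty set $A\subset\bar K$, and put $Q=\Gamma\cap P$. Define $E_{O,O'}$ for $Q$-orbits as in \S\ref{sec1.1}. There are a $\Gamma$-equivariant injection $O\mapsto b_O$ of $A/Q$ into $k[x^{\qq}]\subset\Omega$, with image $B$, and a $\Gamma$-equivariant isomorphism $\Psi:(\Pi_A)_Q\to\Pi_B$, such that:

a) $v(b_O-b_{O'})=E_{O,O'}$, and each $v(b_O)$ is at least the depth of $A$;

b) $\Psi(c)=c$, and $\Psi(x_a^{|O|})$ is conjugate to $x_{b_O}$ for $a\in O$.
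\end{prop}

\begin{proof}
We use induction on $|A|$. A single point has depth $\infty$, and we take $B=\{0\}$. Otherwise we use the notation of \S\ref{sec2.3}.

The group $Q$ acts on $\cP(S)$ through a group $V$ of translations, of order $q$ say. The kernel $Q_0$ is the stabilizer in $Q$ of each point of $S$. The motions $g_\sigma$, $\sigma\in\Gamma$, normalize $V$, so they induce affine maps of the coordinate $w=f(z)$. These maps form a finite quotient of $\Gamma/Q$, of order prime to $p$, and so have a common fixed point. Choose $f_0$ to make this point $0$. With $r=d\,t(\sigma)$ we then have $f(g_\sigma z)=\ee(qr)f(z)$, and $j=(q-1)r\in\Zh$.

Apply the inductive hypothesis to $A_s$ and the stabilizer of $s$, for one $s$ in each $\Gamma$-orbit, and transport the result by $\Gamma$. We obtain a $\Gamma$-equivariant family of sets $B_s$ and isomorphisms $\Psi_s:(\Pi_{A_s})_{Q_0}\to\Pi_{B_s}$. Since $Q$ acts trivially on $\Omega$, the set $B_s$ depends only on $f(s)$. Its elements have valuation greater than $d$.

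We claim that $f_*$ and the $\Psi_s$ induce an isomorphism
\begin{equation}\label{eq coinvariants}
(\Pi_A)_Q\cong\cP(T)\circ(\Pi_{B_s})_{f(s)\in T}.
\end{equation}
As $V$ acts freely on $S$, we can choose a $V$-stable family of paths $\gamma_s:s\to\infty$. A homomorphism $\Pi_A\to G$ amounts to a functor $\cP(S)\to G$ killing the $\gamma_s$, together with homomorphisms $\Pi_{A_s}\to G$ which send $c$ to the image of $\ell_s$. It is $Q$-invariant exactly when the functor is $V$-invariant and the family of homomorphisms is $Q$-invariant. By Lemma \ref{lemma quotient}, such data amount to a functor $\cP(T)\to G$ killing the $f_*\gamma_s$, together with one homomorphism $\Pi_{B_s}\to G$ for each $f(s)\in T$ which sends $c$ to the image of $\ell_{f(s)}$. These are the homomorphisms from the right side of \eqref{eq coinvariants} to $G$, which proves the claim.

By Proposition \ref{prop recursion} and Lemma \ref{lemma quotient}(b), $\sigma\in\Gamma$ acts on that side by
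\begin{equation}\label{eq action}
\gamma\,\xi\,\gamma^{-1}\longmapsto\theta^{qr}_*(\gamma)\;c^{-j}\sigma_*(\xi)\,c^{j}\;\theta^{qr}_*(\gamma)^{-1}\qquad(\gamma=f_*\gamma_s,\ \xi\in\Pi_{B_s}),
\end{equation}
where $c$ is the boundary loop of $\Pi_{\sigma B_s}$. These elements generate the group.

Now define
\[h_s(z)=x^{qd}f(s)+x^{(q-1)d}z,\qquad B^\sharp=\bigcup_sh_s(B_s).\]
The set $x^{-qd}B^\sharp$ reduces to $T$. Corollary \ref{cor composite} and the similarities $h_s$ identify $\Pi_{B^\sharp}$ with the right side of \eqref{eq coinvariants}. Here $\sigma$ acts on $\cP(T)$ by $\theta^{qr}$, and a direct computation gives $\sigma h_s=h_{g_\sigma s}\theta^j\sigma$. In particular $B^\sharp$ is $\Gamma$-stable. By \eqref{eq twist}, the action on $\Pi_{B^\sharp}$ is again \eqref{eq action}.

We thus have an equivariant isomorphism $(\Pi_A)_Q\cong\Pi_{B^\sharp}$. It takes $c$ to $c^q$. If $a\in O\cap A_s$, then $O_s=O\cap A_s$ is a $Q_0$-orbit of size $|O|/q$, and $x_a^{|O|/q}$ goes to a conjugate of the generator at $h_s(b_{O_s})$.

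Finally, put $b_O=h_s(b_{O_s})^{1/q}$, which is independent of the choice of $s$. The automorphism $y\mapsto y^{1/q}$ of $\Omega$ commutes with $\Gamma$ and carries $B^\sharp$ to $B$. It raises the distinguished loops to the power $1/q$. Composing with it gives $\Psi$ and proves (b).

Clearly $v(b_O)\geq d$. If $O$ and $O'$ lie over different points of $T$, then $v(b_O-b_{O'})$ and $E_{O,O'}$ both equal $d$. Otherwise both meet some $A_s$, and
\[v(b_O-b_{O'})=\frac{q-1}{q}\,d+\frac1q\,E_{O_s,O'_s}.\]
This equals $E_{O,O'}$, because a fraction $(q-1)/q$ of the pairs in $O\times O'$ lie over different points of $S$, and the remaining pairs have average valuation $E_{O_s,O'_s}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm braid}}

Apply Proposition \ref{prop tame model} with $\Gamma=G_K$, and write $b_O=\sum_ry_{O,r}x^r$. The nonzero coefficients lie in finitely many orbits of the group of prime-to-$p$ roots of unity. Choose an equivariant injection $\iota$ of these orbits into $\cc^\times$, and put $\iota(0)=0$. Let
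\[a_O=\sum_r\iota(y_{O,r})\,x^{Nr},\]
where $r$ runs only over the values taken by $E$. These elements satisfy (a).

Let $(a_O)$ be any family as in (a). The set $B$ is algebraic and Galois-stable over $K_1=k((x^{1/N}))$. The element $\tau$ acts on $\bar K_1\subset\Omega$ as an element of $G_{K_1}$ with tame character $1$, and so it is matched with $\delta\in G_{\cc((x))}$. Theorem \ref{thm comparison} identifies $\Pi_B$ and the action of $\tau$ with $\Pi_{\{a_O\}}$ and the action of $\delta$.

The latter is $F^{(p')}$ with the action of $\beta$, by the usual comparison over $\cc$ (cf.\ \cite[\S4.4]{HY}). Indeed, every cover is defined over the algebraically closed field of convergent Puiseux series, and so spreads out over a small punctured disc in some root of $x$. Evaluation at small $x>0$ identifies these covers with the complex covers, and applying $\delta$ to the coefficients is analytic continuation once around $0$.

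Finally, every prime-to-$p$ quotient of $\Pi_A\rtimes G_K$ kills $P$. Hence
\[(\Pi_A\rtimes G_K)^{(p')}=(\Pi_A)_P\rtimes(G_K/P)\cong F^{(p')}\rtimes_\beta\Zh,\]
which has the stated presentation. \qed

\subsection{Proof of Theorem \ref{thm curves}}

Let $C$ be the completion of $\bar K$. By semistable reduction, $U_C$ has a $G_K$-stable vertex set such that an open subgroup of $G_K$ acts trivially on all the curves $U_\nu$. After subdividing, no element of $G_K$ exchanges the ends of an annulus. We regard the vertices $\nu$ and annuli $e$ as a graph, in which punctured discs are half-edges. Let $\Gamma_\nu,\Gamma_e\subset G_K$ be the stabilizers, and let $Q_\nu,Q_e$ be their intersections with $P$.

\emph{A graph of groups.} Consider the group of pairs consisting of an element of $\Gamma_\nu$ and a lift of it to the universal prime-to-$p$ cover of $U_\nu$. Let $H_\nu$ be its maximal prime-to-$p$ quotient. Define $H_e$ in the same way from $\Gamma_e$ and the tower $e[u^{1/n}]$. The bijections \eqref{eq fibers} give maps $H_e\to H_\nu$, defined up to conjugacy.

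A $G$-torsor on $U$ is the same as a $G_K$-equivariant $G$-torsor on $U_C$ for which an open subgroup acts trivially on the reductions. Indeed, such an equivariant structure agrees on an open subgroup with the one given by any model over a finite extension, so it descends. By Proposition \ref{prop gluing}, $\pi_1^{\et}(U)^{(p')}$ is therefore the prime-to-$p$ fundamental group of the graph of groups $(H_\nu,H_e)$ on the quotient graph.

\emph{The edge groups.} Let $e$ be adjacent to $\nu$, with a coordinate $u$ satisfying $|u|<1$ and $|u|\to1$ at $\nu$. A lift of $\sigma\in\Gamma_e$ multiplies each $u^{1/n}$ by $\ee(-r/n)$ times a $1$-unit, for a unique $r\in\Qh$. We call $r$ its angle at $\nu$; it can also be read from the local parameter $\bar u$ on the residue curve. The homomorphism $(r,t)$ has kernel isomorphic to $Q_e$. It thus embeds $H_e$ in $\Qh\times\Zh$, and the elements with $t=0$ form $\Zh\times0$.

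Put $\rho=r/[P:Q_e]$. If $e$ has a second vertex, a coordinate at that end is $\pi^{d_e}/u$, where $d_e\in\qq$ is the length of $e$. The angle there is $-r-d_et$. So the function $\rho'$ defined at that end is
\begin{equation}\label{eq edge}
\rho'=-\rho-\frac{d_e}{[P:Q_e]}\,t.
\end{equation}
Let $\zz_{(p)}$ denote the rationals with denominator prime to $p$. Choose a power $N$ of $p$, equal to $1$ if $p=0$, such that every $Nd_e/[P:Q_e]$ lies in $\zz_{(p)}$. By \eqref{eq edge}, the subgroup
\[\Lambda_e=\{\xi\in H_e\ :\ \rho(\xi)\in\zz_{(p)},\ t(\xi)\in N\zz\}\]
does not depend on the end used to define it.

\emph{The vertex groups.} A $Q_\nu$-equivariant $G$-torsor on $U_\nu$ descends to $Z_\nu=U_\nu/Q_\nu$. This is because the stabilizer of a point acts on the fiber through a homomorphism from a pro-$p$ group to $G$, hence trivially. Thus $H_\nu$ is the group of lifts of elements of $\Gamma_\nu/Q_\nu$ to the universal prime-to-$p$ cover of $Z_\nu$. The character $t$ identifies $\Gamma_\nu/Q_\nu$ with $m_\nu\Zh$, for some integer $m_\nu$ prime to $p$.

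Let $Q^0_\nu$ be the kernel of the action of $Q_\nu$ on $U_\nu$. The map $U_\nu\to Z_\nu$ has ramification index $[Q_e:Q_\nu^0]$ at the puncture $e$, so the angle measured on $Z_\nu$ is $[Q_e:Q^0_\nu]\,r$. Transport $Z_\nu$ by the automorphism $y\mapsto y^{1/[P:Q^0_\nu]}$ of $k$. The angle at every puncture then becomes $\rho$.

The group $\Gamma_\nu/Q_\nu$ acts on this curve through a finite cyclic group of order prime to $p$. By the lifting and specialization theorems for tame covers \cite[XIII]{SGA1}, the punctured curve and this action lift to characteristic $0$. They may then be replaced by a complex curve and action, using an embedding that respects the $\zeta_n$. By Proposition \ref{prop gluing} with a single vertex, this changes neither $H_\nu$, nor the maps $H_e\to H_\nu$, nor the angles.

Replace the punctures by boundary circles, and let $M_\nu$ be the mapping torus of the element with $t=Nm_\nu$. Then $\pi_1(M_\nu)$ is the group of lifts of the elements with $t\in Nm_\nu\zz$ to the topological universal cover. It has a normal subgroup of index prime to $p$ which is the product of the surface group with $\zz$, so its prime-to-$p$ completion is $H_\nu$.

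The group of the boundary torus at $e$ is identified with $\Lambda_e$. Indeed, its elements have angles in $\zz_{(p)}$ and realize every value of $t$ in $t(H_e)\cap N\zz$. Its elements with $t=0$ realize exactly the angles in $\zz=\Zh\cap\zz_{(p)}$. This also shows that $\Lambda_e^{(p')}=H_e$.

\emph{Gluing.} For each edge of the quotient graph, join the two boundary tori by a collar, using the linear map that induces the identity of $\Lambda_e$. The change of coordinates \eqref{eq edge} has determinant $-1$, so we obtain an oriented $3$-manifold $M$. By van Kampen's theorem, $\pi_1(M)^{(p')}\cong\pi_1^{\et}(U)^{(p')}$.

Choose a maximal tree in the quotient graph. The stable letter of an edge $e$ outside the tree may be multiplied by any element of the abelian group $H_e$ without changing the relations. Since $t(H_e)$ is open in $\Zh$, we may therefore choose the isomorphism so that $t$ takes values in $N\zz$ on the stable letters. Then $\chi=t/N$ maps $\pi_1(M)$ to $\zz$. Its image contains $m_\nu$ and is dense in $\Zh$, so $\chi$ is surjective.

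On $M_\nu$, the class $\chi$ is represented by $m_\nu$ times the pullback of the standard $1$-form on the circle. These forms are linear on the boundary tori and have the same periods there, so they extend over the collars to a closed form on $M$. Its class differs from $\chi$ by a class pulled back from the graph. We correct this by adding forms $\psi(s)\,ds$ supported in the collars, where $s$ is the transverse coordinate. The resulting form vanishes nowhere, and neither does its restriction to any of the tori. Hence $\chi$ is induced by a fibration $M\to S^1$ with connected oriented fiber $\Sigma$.

Let $\beta$ be the monodromy. For some $m$ prime to $p$, the map $\beta^m$ is the identity on the parts of $\Sigma$ lying in the $M_\nu$. It is thus a product of powers of Dehn twists in the remaining annuli, which proves (a). It follows that $\beta^{m|G|}$ fixes every homomorphism $\pi_1(\Sigma)\to G$. So $\beta$ generates a prime-to-$p$ group of automorphisms of $\pi_1(\Sigma)^{(p')}$, and $\pi_1(M)^{(p')}=\pi_1(\Sigma)^{(p')}\rtimes\Zh$. As $t/N$ identifies $G_K/P$ with $\Zh$, this proves (b). \qed

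\end{document}
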